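# Moving the pole: a short proof of the Ivanov–Petrushev theorem on localized Newtonian kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Petrushev proved that, on the unit sphere of $\mathbb R^d$, the highly localized kernel $|x-a\eta|^{-(2m+d-2)}$ is a linear combination of directional derivatives of one shifted Newtonian kernel. We prove their theorem in full, including their linear system for the coefficients, by moving the pole along its axis and using the Taylor series of a function of one variable. The proof uses no special functions and treats all $d\ge2$ at once. The method also gives the coefficients in closed form, and an explicit positive kernel with the same localization made of $m+1$ point charges.

## 1. The theorem, previous work, and what is new

Let $d\ge2$ and $\lambda=d/2-1$. Let $S$ be the unit sphere of $\mathbb R^d$, with surface measure $\sigma$ and geodesic distance $\rho(x,\eta)=\arccos(x\cdot\eta)$. Write the Newtonian kernel as

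$$
N(x)=\Phi(|x|^2),\qquad 
\Phi(u)=\begin{cases}u^{-\lambda}/(2\lambda),& d\ge3,\\[2pt] -\tfrac12\ln u,& d=2.\end{cases}
$$

Thus $N(x)=|x|^{2-d}/(d-2)$ for $d\ge3$, and $N(x)=\ln(1/|x|)$ for $d=2$. With $(u)_k=u(u+1)\cdots(u+k-1)$ and $(u)_0=1$, put

$$
\gamma_\nu=\frac{(d/2)_{\nu-1}}{2\,\nu!},\qquad \nu\ge1 .
$$

**Theorem 1** (Ivanov and Petrushev [2, Theorem 3.1]). *Let $m\ge1$ be an integer, $\eta\in S$ and $0<\varepsilon\le1$. Set $a=1+\varepsilon$, $\delta=1-a^{-2}$ and*

$$
F(t)=\gamma_m\,a^{2m}\delta^{2m-1}(a^2+1-2at)^{-\lambda-m},\qquad -1\le t\le1 .
$$

**(a)** *For $x\in S$ we have $F(x\cdot\eta)=\gamma_m a^{2m}\delta^{2m-1}|x-a\eta|^{-(2m+d-2)}$. Moreover,*

$$
0<F(x\cdot\eta)\le\frac{c_1\,\varepsilon^{1-d}}{(1+\rho(x,\eta)/\varepsilon)^{2m+d-2}},
\qquad
\int_S F(x\cdot\eta)\,d\sigma(x)\ge c_2,
$$

*where $c_1,c_2>0$ depend only on $m$ and $d$.*

**(b)** *The linear system*

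$$
q_0+\sum_{\ell=1}^m\gamma_\ell\,\delta^{\ell-1}q_\ell=0, \tag{1a}
$$

$$
\sum_{\ell=0}^{m-\nu}\Bigg[\sum_{k=\max(0,\ell-\nu)}^{\ell}(-1)^{\ell-k}\binom{\nu}{\ell-k}(\lambda+\nu)_k\frac{\delta^k}{k!}\Bigg]q_{\nu+\ell}=0
\qquad(1\le\nu<m), \tag{1b}
$$

$$
q_m=1 \tag{1c}
$$

*has a unique solution. For this solution the function*

$$
H(x)=q_0|x-a\eta|^{2-d}+\sum_{\ell=1}^m\frac{q_\ell\,\delta^{\ell-1}a^\ell}{\ell!}\,(\eta\cdot\nabla)^\ell N(x-a\eta) \tag{2}
$$

*is harmonic on $\mathbb R^d\setminus\{a\eta\}$, and $H(x)=F(x\cdot\eta)$ for all $x\in S$.*

For $d=2$ the first term of (2) is the constant $q_0$, as in [2]. Given $M>d-1$, take $m=\lceil (M-d+2)/2\rceil$ and divide $H$ by its integral over $S$. The result is a summability kernel with decay exponent $M$, which solves Problem 3 of [2].

**Previous work.** The case $m=1$ is the classical Poisson kernel. Kernels with faster decay can be formed from finite differences of Poisson kernels, by an idea of Colzani [1] adapted in [2, Theorem 2.1]. Theorem 1 achieves arbitrary polynomial decay with a positive kernel and a single pole. The kernels of [2] underlie the results on nonlinear approximation of harmonic functions in [3, 4].

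Part (a) is elementary, and the substance of the theorem is (b). The only earlier proof I know is the original one [2, §3.3]. It uses Maxwell's formula to express each derivative in (2) through a Gegenbauer polynomial, or a Chebyshev polynomial when $d=2$. It then inserts the explicit coefficients of these polynomials and expands the result into a triple sum. That sum is reindexed and reordered several times, and finally matched with system (1).

The coefficients $q_\ell$ are computed in [2] for $m\le4$, and for all $m$ in the limit $\delta=0$. In general they are described there as "only known recursively" [2, Remark 4.5].

**What is new.** Section 2 gives a proof of (b) that needs neither Maxwell's formula, nor orthogonal polynomials, nor any rearrangement of multiple sums. No individual derivative in (2) is computed. Section 3, which the proof does not use, gives two by-products:

- a closed formula for all the $q_\ell$ (Proposition 2);
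- an explicit positive kernel with the same localization, made of $m+1$ undifferentiated shifts of $N$ (Proposition 3).

The starting point is the law of cosines in the form

$$
\frac{|x-b\eta|^2}{b}=b+\frac1b-2\,x\cdot\eta\qquad(x\in S,\ b>0), \tag{3}
$$

familiar from Kelvin's method of images. It says that on $S$, up to scaling, *moving the pole along its axis only translates the argument of $\Phi$.* We also regard the coefficients as a linear functional on power series, a standard device of the umbral calculus [5].

## 2. Proof of Theorem 1

### Part (b)

System (1) is triangular with ones on the diagonal, so it has a unique solution. The function $H$ is harmonic off $a\eta$ because $N$ is harmonic off $0$.

In every dimension $\Phi'(u)=-\frac12u^{-\lambda-1}$. Hence $(-1)^\nu\Phi^{(\nu)}(u)=\nu!\,\gamma_\nu u^{-\lambda-\nu}$ for $\nu\ge1$, and the Taylor series of $\Phi$ is

$$
\Phi(u-h)=\Phi(u)+\sum_{\nu\ge1}\gamma_\nu\,h^\nu u^{-\lambda-\nu}\qquad(|h|<u). \tag{4}
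$$

Fix $x\in S$ and put $s=|x-a\eta|^2$. For $f$ analytic near $z=0$, let $[z^\ell]f$ be its $\ell$th Taylor coefficient. Define

$$
Lf=\sum_{\ell=1}^m q_\ell\,[z^\ell]f,\qquad g(z)=N(x-a\eta+a\delta z\,\eta).
$$

By the chain rule, definition (2) reads

$$
H(x)=q_0s^{-\lambda}+\delta^{-1}Lg. \tag{5}
$$

The pole in $g(z)$ is at $b\eta$, where $b=a(1-\delta z)$. Note that $a-b=a\delta z$ and $b-1/a=a\delta(1-z)$. Subtracting (3) at $a$ from (3) at $b$ gives

$$
|x-b\eta|^2=\frac ba\,s-(a-b)\Big(b-\frac1a\Big)=(1-\delta z)\,s-(a\delta)^2z(1-z).
$$

So (4), with $u=(1-\delta z)s$ and $h=(a\delta)^2z(1-z)$, yields for small $z$

$$
g(z)=\Phi(s-s\delta z)+\sum_{\nu=1}^m\gamma_\nu(a\delta)^{2\nu}s^{-\lambda-\nu}\,e_\nu(z)+O(z^{m+1}),
\qquad
e_\nu(z)=\frac{z^\nu(1-z)^\nu}{(1-\delta z)^{\lambda+\nu}}. \tag{6}
$$

The functional $L$ annihilates the remainder, and the equations of system (1) give its value on each of the other terms:

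- By (4), $\Phi(s-s\delta z)=\Phi(s)+s^{-\lambda}\sum_{\ell\ge1}\gamma_\ell\delta^\ell z^\ell$. So (1a) says that $L$ maps this term to $-\delta q_0s^{-\lambda}$.
- The bracket in (1b) is the coefficient of $z^\ell$ in the product of $(1-z)^\nu$ and $(1-\delta z)^{-\lambda-\nu}=\sum_k(\lambda+\nu)_k\,\delta^kz^k/k!$. It therefore equals $[z^{\nu+\ell}]e_\nu$, and (1b) says that $Le_\nu=0$ for $1\le\nu<m$.
- Since $e_m=z^m+O(z^{m+1})$, (1c) says that $Le_m=1$.

Thus $Lg=-\delta q_0s^{-\lambda}+\gamma_m(a\delta)^{2m}s^{-\lambda-m}$, and (5) becomes

$$
H(x)=\gamma_m\,a^{2m}\delta^{2m-1}s^{-\lambda-m}=F(x\cdot\eta).\qquad\blacksquare
$$

### Part (a)

This is essentially the estimate of [2, §3.1]. Write $\rho=\rho(x,\eta)$, and let $\asymp$ denote two-sided bounds with positive constants depending only on $m$ and $d$. For $x\in S$,

$$
|x-a\eta|^2=a^2+1-2a\,x\cdot\eta=\varepsilon^2+4a\sin^2(\rho/2)\asymp(\varepsilon+\rho)^2,
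$$

because $1<a\le2$ and $\rho/\pi\le\sin(\rho/2)\le\rho/2$. The first equality gives the stated formula for $F(x\cdot\eta)$. Since $\delta=\varepsilon(a+1)/a^2\asymp\varepsilon$, we obtain

$$
F(x\cdot\eta)\asymp\frac{\varepsilon^{2m-1}}{(\varepsilon+\rho)^{2m+d-2}}
=\frac{\varepsilon^{1-d}}{(1+\rho/\varepsilon)^{2m+d-2}}. \tag{7}
$$

This proves the pointwise bounds. The cap $\{\rho\le\varepsilon\}$ has measure $\asymp\int_0^\varepsilon\sin^{d-2}\theta\,d\theta\asymp\varepsilon^{d-1}$, and on it $F(x\cdot\eta)\asymp\varepsilon^{1-d}$. As $F>0$, the lower bound for the integral follows. $\blacksquare$

This completes the proof of Theorem 1.

## 3. By-products

### 3.1. The coefficients in closed form

**Proposition 2.** *The solution of system (1) is*

$$
q_\ell=\frac1m\sum_{k=0}^{m-\ell}\Big(\ell+\frac{\lambda k}{m+\lambda}\Big)\binom{m+\lambda}{k}\binom{2m-\ell-k-1}{m-1}(-\delta)^k
\qquad(1\le\ell\le m),
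$$

$$
q_0=-\frac1{2m}\sum_{k=0}^{m-1}\binom{m+\lambda-1}{k}\binom{2m-k-2}{m-1}(-\delta)^k .
$$

*Proof.* The function $w=z(1-z)/(1-\delta z)=z+O(z^2)$ is a local coordinate at $0$, and $e_\nu=(1-\delta z)^{-\lambda}w^\nu$. Let $f$ be analytic near $0$ with $f(0)=0$, and expand

$$
p(z):=(1-\delta z)^\lambda f(z)=\sum_{\nu\ge1}p_\nu w^\nu .
$$

Then $f=\sum_{\nu=1}^mp_\nu e_\nu+O(z^{m+1})$, so $Lf=p_m$. Now $mp_m$ is the residue of $w^{-m}\,dp$ at $0$. Computing this residue in the coordinate $z$, as in the usual proof of Lagrange inversion, gives

$$
Lf=\frac1m\,[z^{m-1}]\;\frac{p'(z)\,(1-\delta z)^m}{(1-z)^{m}}. \tag{8}
$$

For $f=z^\ell$ with $1\le\ell\le m$, we have $Lf=q_\ell$ and

$$
\begin{aligned}
p'(z)(1-\delta z)^m&=\ell z^{\ell-1}(1-\delta z)^{m+\lambda}-\lambda\delta z^\ell(1-\delta z)^{m+\lambda-1}\\
&=\sum_{k\ge0}\Big(\ell+\frac{\lambda k}{m+\lambda}\Big)\binom{m+\lambda}{k}(-\delta)^kz^{\ell+k-1}.
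\end{aligned}
$$

For $f=\Phi(1-\delta z)-\Phi(1)$, we have $Lf=-\delta q_0$ by (4) and (1a). In this case $p=\big(1-(1-\delta z)^\lambda\big)/(2\lambda)$ if $d\ge3$, and $p=-\frac12\ln(1-\delta z)$ if $d=2$. Either way,

$$
p'(z)(1-\delta z)^m=\frac\delta2(1-\delta z)^{m+\lambda-1}.
$$

Insert these two expressions into (8) and use $[z^j](1-z)^{-m}=\binom{m+j-1}{m-1}$ for $j\ge0$. $\blacksquare$

For example, $m=3$ gives $q_1=2-(d+1)\delta+\frac{d(d+2)}8\delta^2$, in agreement with [2, Remark 3.7]. For $\ell\ge1$, the term $k=0$ is the ballot number $\frac{\ell\,(2m-\ell-1)!}{m!\,(m-\ell)!}$ found in [2, Lemma 3.4].

### 3.2. Explicit point charges

Problem 1 of [2] asks for a localized kernel made of a constant and a fixed number of shifts of $N$, without derivatives. It is solved there by approximating derivatives with difference quotients of sufficiently small step. Identity (3) gives a direct solution if we space the poles equally in the variable $b+1/b$.

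**Proposition 3.** *Let $m\ge1$, $\eta\in S$ and $0<\varepsilon\le1$. For $0\le j\le m$ define $a_j>1$ by $a_j+1/a_j=2+(j+1)\varepsilon^2$, and put*

$$
G(x)=\frac1\varepsilon\sum_{j=0}^m(-1)^j\binom mj\,N\Big(\frac{x-a_j\eta}{\sqrt{a_j}}\Big).
$$

*Then*

$$
G(x)\asymp\frac{\varepsilon^{1-d}}{(1+\rho(x,\eta)/\varepsilon)^{2m+d-2}}\quad(x\in S),
\qquad \int_SG\,d\sigma\ge c(m,d)>0 .
$$

Note that $N(y/\sqrt b)$ equals $b^\lambda N(y)$ if $d\ge3$, and $N(y)+\frac12\ln b$ if $d=2$. So $G/\int_SG\,d\sigma$ has the required form, and it solves Problem 1 for every decay exponent $M\le 2m+d-2$.

*Proof.* For $x\in S$ put $u=\varepsilon^2+|x-\eta|^2\asymp(\varepsilon+\rho)^2$. By (3), $|x-a_j\eta|^2/a_j=u+j\varepsilon^2$. An $m$th difference is an $m$-fold integral of the $m$th derivative, so

$$
G(x)=\frac1\varepsilon\sum_{j=0}^m(-1)^j\binom mj\Phi(u+j\varepsilon^2)
=\frac{m!\,\gamma_m}{\varepsilon}\int_{[0,\varepsilon^2]^m}\frac{dt_1\cdots dt_m}{(u+t_1+\dots+t_m)^{\lambda+m}} .
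$$

Here $u\le u+t_1+\dots+t_m\le(m+1)u$. Hence $G(x)\asymp\varepsilon^{2m-1}u^{-\lambda-m}$, which is the pointwise claim. By (7), $G(x)\asymp F(x\cdot\eta)$ on $S$, so the integral bound follows from Theorem 1(a). $\blacksquare$

**Remark.** Using derivatives in place of differences gives a Rodrigues-type formula. By (3), $N\big((x-a\eta)/\sqrt a\big)=\Phi(a+1/a-2\,x\cdot\eta)$ on $S$. Differentiating $m$ times with respect to $a+1/a$ yields

$$
F(x\cdot\eta)=\frac{a^{m-\lambda}\delta^{2m-1}}{m!}\Big(-\frac1{1-a^{-2}}\,\frac{\partial}{\partial a}\Big)^{m}N\Big(\frac{x-a\eta}{\sqrt a}\Big),\qquad x\in S .
$$

Since $\partial_aN(x-a\eta)=-(\eta\cdot\nabla)N(x-a\eta)$, the product rule shows that the right side has the form (2) for some coefficients. Together with part (a), this already solves Problem 3 of [2]. The argument of Section 2 shows in addition that the coefficients are those of system (1).
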